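\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\Tr{{\rm Tr}}
\def\A{A_{\theta}^{\infty}}
\def\area{\mathfrak{a}}
\def\re{{\rm Re}\,}

\title{Compact Isospectral Sets of Metrics on the Noncommutative Two Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Osgood--Phillips--Sarnak compactness theorem for the noncommutative two torus: the conformally flat metrics whose Laplacian has a given spectrum form a compact set in the smooth topology. The conformal structure is allowed to vary, and the bounds are independent of the deformation parameter. The classical proof depends on the positivity of a heat coefficient, which is not available here. We replace it by an exact variational formula for the zeta regularized determinant $\det(\Delta_k+\lambda)$, valid for all $\lambda>0$, and a hole filling argument in frequency space.
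\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we prove that the spectrum of the Laplacian determines a conformally flat metric on the noncommutative two torus up to a compact set. Such a metric consists of a complex modulus $\tau$, which can be taken in the standard fundamental domain, and a Weyl factor $k$, which is a positive invertible element of the smooth algebra $\A$. Its Laplacian is $\Delta_k=k\Delta k$. Our main result, Theorem \ref{main}, gives bounds
\[
{\rm Im}\,\tau\le C,\qquad \|k^{-1}\|\le C,\qquad \|\delta_1^i\delta_2^jk\|\le C_{ij}\quad(i,j\ge0),
\]
with constants that depend on nothing but the eigenvalues of $\Delta_k$. No condition is placed on $\theta$, and $k$ is not assumed to be close to a constant. For $\theta=0$ this is the genus one case of the theorem of Osgood, Phillips and Sarnak \cite{OPS2}, one of the principal applications of zeta regularized determinants to geometry.

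The classical proof has three steps. The determinant bounds the modulus and the Dirichlet energy of $\log k$. The heat coefficient $\int K^2$, where $K$ is the Gauss curvature, then bounds $k$ and $k^{-1}$ pointwise. Finally the higher heat coefficients bound the derivatives. The second step uses the fact that its coefficient is a perfect square. The noncommutative version of this coefficient, computed in \cite{CF}, contains cubic and quartic terms that scale like the leading term, and we know of no sign for it. We use instead the whole function $\lambda\mapsto\det(\Delta_k+\lambda)$. We show that it controls the part of the energy carried by frequencies above $\sqrt\lambda$, up to a fixed multiple of the energy carried by frequencies near $\sqrt\lambda$. Iterating this inequality makes the energy decay at high frequencies fast enough to bound $k^{\pm1}$ in operator norm.

The sections are arranged as follows. Section 2 recalls the noncommutative torus, its Laplacian and the determinant, and lists some inequalities. In Section 3 we derive the variational formula for $\det(\Delta_k+\lambda)$ and find the leading terms of all the heat coefficients. Section 4 contains an inequality of Moser--Trudinger type. The decay of the energy and the operator norm bounds are proved in Section 5, and the compactness theorem in Section 6.

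The spectral geometry of $\Delta_k$ begins with the Gauss--Bonnet theorem of \cite{CT,FK12} and the computation of the scalar curvature in \cite{CM,FK13}; see \cite{FK19,CK} for surveys. Fathi, Ghorbanpour and Khalkhali \cite{FGK} used the zeta determinant to carry Quillen's metric \cite{Q} over to Cauchy--Riemann operators on $\A$, and computed its curvature. The work closest to ours is that of Connes and Moscovici \cite{CM}. They proved a Polyakov formula for $\det'\Delta_k$ (see also \cite{FaK}) and deduced the analogue of the extremal theorem of \cite{OPS1}. Lesch and Moscovici \cite{LM} extended this to Heisenberg modules. Corollary \ref{polyakov} below is the Connes--Moscovici formula, in a different form and with a different proof. We know of no earlier compactness theorem for isospectral metrics on a noncommutative torus.

Several of our tools are borrowed. The resolvent expansion in Section 3 is a form of Connes' symbol calculus \cite{C80}, used in a similar direct way in \cite{SZ}. That the Polyakov action is the large mass limit of a massive determinant is familiar from Pauli--Villars regularization. The use of the leading terms of heat coefficients goes back to \cite{Me,Br,Gi,OPS2}, and hole filling is due to Widman \cite{W}.

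\section{Preliminaries}

In this section we fix notation and recall the facts that will be used later.

\subsection{Noncommutative two torus}

Let $\theta\in\mathbb R$, and let $A_\theta$ be the universal $C^*$-algebra on unitaries $U,V$ with $VU=e^{2\pi i\theta}UV$. The series $\sum a_{m,n}U^mV^n$ with rapidly decreasing coefficients form the Fr\'echet algebra $\A$. The trace $\varphi_0$ takes such a series to $a_{0,0}$. We put $\|a\|_r=\varphi_0(|a|^r)^{1/r}$ and write $\|a\|_\infty$ for the operator norm. These norms satisfy H\"older's inequality. The completion for $\langle a,a'\rangle=\varphi_0(a'^*a)$ is denoted by $\mathcal H_0$, and $A_\theta$ acts on it by left multiplication.

The derivations $\delta_1,\delta_2$ multiply $U^mV^n$ by $m$ and $n$ respectively. For $\tau=\tau_1+i\tau_2$ with $\tau_2>0$, let $\bar\partial=\delta_1+\tau\delta_2$ and
\[
\nabla_1=\tau_2^{-1/2}(\delta_1+\tau_1\delta_2),\qquad \nabla_2=\tau_2^{1/2}\delta_2,\qquad
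\Delta=\nabla_1^2+\nabla_2^2=\tau_2^{-1}\bar\partial^*\bar\partial .
\]
The derivations $\nabla_j$ are symmetric on $\mathcal H_0$, and $\nabla_j(a^*)=-(\nabla_ja)^*$.

The lattice $\Gamma=\tau_2^{-1/2}(\mathbb Z+\tau\mathbb Z)\subset\mathbb R^2$ has covolume one. For $p=\tau_2^{-1/2}(m+n\tau)$ put $e_p=U^mV^n$, so that $\nabla_je_p=p_je_p$. The \emph{frequencies} of $a=\sum a_pe_p$ are the $p$ with $a_p\ne0$. We write
\[
\|\nabla^ma\|_2^2=\sum_p|p|^{2m}|a_p|^2,\qquad
\langle\nabla a,c\nabla a'\rangle=\sum_j\langle\nabla_ja,c\nabla_ja'\rangle,
\]
and $\nabla^\alpha=\nabla_1^{\alpha_1}\nabla_2^{\alpha_2}$ for a multi-index $\alpha$.

Every oriented basis of $\Gamma$ gives a pair of generators with the same commutation relation. We therefore always take $\tau$ in the fundamental domain $\mathcal F=\{|\tau_1|\le\frac12,\ |\tau|\ge1\}$. The shortest nonzero vector of $\Gamma$ then has length $\tau_2^{-1/2}$.

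\subsection{The Laplacian and its determinant}

By a \emph{metric} we mean a pair $(\tau,k)$ with $\tau\in\mathcal F$ and $k\in\A$ positive and invertible. Its Laplacian, density and area are
\[
\Delta_k=k\Delta k,\qquad \rho=k^{-2},\qquad \area=\varphi_0(\rho).
\]
The operator $\Delta_k$ has discrete spectrum, and its kernel is spanned by $k^{-1}$. As $t\to0$ one has
\begin{equation}\label{heat}
\Tr\, e^{-t\Delta_k}\sim\frac{\pi\area}{t}+a_1t+a_2t^2+\cdots .
\end{equation}
The expansion comes from Connes' calculus \cite{C80,CM}. The absence of a constant term is the Gauss--Bonnet theorem \cite{CT,FK12}; see also Remark \ref{check}. In particular $\area$ and the $a_j$ are determined by the spectrum.

Determinants are defined by $\exp(-\zeta'(0))$, and $\det'$ means that the kernel is omitted. Kronecker's limit formula gives $\det'\Delta=4\pi^2\tau_2|\eta(\tau)|^4$.

For $\lambda>0$ define the spectral invariant
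\begin{equation}\label{G}
G(\lambda)=\int_0^\infty e^{-\lambda t}\Big(\Tr\, e^{-t\Delta_k}-\frac{\pi\area}{t}\Big)\frac{dt}{t}.
\end{equation}
Taking a Mellin transform, one finds
\[
G(\lambda)=-\log\det(\Delta_k+\lambda)+\pi\area\lambda(1-\log\lambda).
\]
From these two expressions we get
\begin{align}
G''(\lambda)&=\Tr(\Delta_k+\lambda)^{-2}-\pi\area/\lambda,\label{G2}\\
G(\lambda)&\sim\textstyle\sum_{j\ge1}(j-1)!\,a_j\lambda^{-j}&&(\lambda\to\infty),\label{Ginf}\\
G(\lambda)&=-\log\lambda-\log{\det}'\Delta_k+o(1)&&(\lambda\to0).\label{Gzero}
\end{align}
Let $G_0$ be this function for the flat metric $(\tau,1)$. By Poisson summation, $\Tr\,e^{-t\Delta}-\pi/t$ is positive and vanishes to infinite order at $t=0$. Hence $G_0>0$, and $G_0$ decreases rapidly at infinity.

\subsection{Some inequalities}

The estimates below are standard; see \cite{XXY} for a general theory. Fix a smooth even function $\chi:\mathbb R^2\to[0,1]$ which equals $1$ for $|p|\le\frac12$ and vanishes for $|p|\ge1$.

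\begin{lemma}\label{ineq}
Let $a\in\A$ and $N,v\ge1$. The following hold with constants depending only on the exponents and on an upper bound for $\tau_2$.
\begin{itemize}
\item[i)] The number of $\xi\in\Gamma$ with $|\xi|^2\le v$ is $\pi v+O(v^{1/2})$. The sum of the matrices $(4\xi_i\xi_j)$ over these $\xi$ is $\pi v^2I+O(v^{3/2})$.
\item[ii)] If all frequencies of $a$ satisfy $|p|\le N$, then $\|a\|_r\le CN^{1-2/r}\|a\|_2$ for $2\le r\le\infty$.
\item[iii)] If all frequencies of $a$ satisfy $|p|>N$, then $\|a\|_r\le CN^{-2/r}\|\nabla a\|_2$ for $2\le r<\infty$.
\item[iv)] $\|\nabla_j\chi(\nabla/N)a\|_\infty\le CN^{1+2/q}\|a\|_q$ for $2\le q\le\infty$.
\item[v)] $\|a\|_2^2\le C\|a\|_1(\|a\|_1+\|\nabla a\|_2)$.
\item[vi)] If $1\le|\alpha|=j<m$, then $\|\nabla^\alpha a\|_{2m/j}\le C\|\nabla a\|_2^{1-j/m}\|\nabla^ma\|_2^{j/m}$.
\end{itemize}
\end{lemma}

\begin{proof}
For i), compare the sums with integrals. In ii) the case $r=\infty$ follows from $\|a\|_\infty\le\sum|a_p|$ and Cauchy--Schwarz, and the other cases follow from H\"older's inequality. For iii), apply ii) to dyadic pieces and add.

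The operator in iv) is the integral of the automorphisms $e_p\mapsto e^{ip\cdot x}e_p$ against a function of $x\in\mathbb R^2$ of $L^1$ norm $CN$. This proves the case $q=\infty$. The case $q=2$ follows from ii), and the others by interpolation.

Since $|a_p|\le\|a\|_1$, we have $\|a\|_2^2\le CN^2\|a\|_1^2+N^{-2}\|\nabla a\|_2^2$. The choice $N^2=1+\|\nabla a\|_2/\|a\|_1$ gives v).

Finally, by ii) the dyadic piece of $a$ with $|p|$ comparable to $N$ contributes at most
\[
CN^{(m-1)j/m}\min\big(\|\nabla a\|_2,\,N^{1-m}\|\nabla^ma\|_2\big)
\]
to the left side of vi). Summing the two geometric series gives the claim.
\end{proof}

\section{A variational formula for the determinant}

In this section the metric is fixed, and constants may depend on it unless we say otherwise.

\subsection{The energy}

For $t>0$ let $\beta_t=t(t+\rho)^{-1}$. This element lies between $0$ and $1$, and can be thought of as a smoothed spectral projection of $\rho$ for the interval $[0,t]$.

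\begin{definition}
The energy of the metric is
\[
E=\frac\pi2\int_0^\infty\|\nabla\beta_t\|_2^2\,\frac{dt}{t}.
\]
\end{definition}

For $\lambda>0$ and $v\ge0$ we write
\[
b=b_v=(v+\lambda\rho)^{-1}.
\]
Since $vb_v=\beta_{v/\lambda}$, we have $E=\frac\pi2\int_0^\infty v\|\nabla b\|_2^2\,dv$ for every $\lambda$.

\begin{lemma}\label{parts}
Let $\Pi$ be the orthogonal projection onto a set of frequencies that is symmetric under $p\mapsto-p$. For $v_1\ge0$,
\[
\int_{v_1}^\infty\!\big(v\|\Pi\nabla b\|_2^2-v^2\re\langle\Pi\nabla b,b\nabla b\rangle\big)dv
=\frac12\int_{v_1}^\infty\! v\|\Pi\nabla b\|_2^2\,dv-\frac{v_1^2}4\|\Pi\nabla b_{v_1}\|_2^2 .
\]
\end{lemma}

\begin{proof}
We have $\partial_v\nabla_jb=-b(\nabla_jb)-(\nabla_jb)b$. Both $\nabla_jb$ and $\Pi\nabla_jb$ are skew-adjoint. By the trace property, the two summands therefore have complex conjugate inner products with $\Pi\nabla_jb$. Thus
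\[
\partial_v\|\Pi\nabla b\|_2^2=-4\re\langle\Pi\nabla b,b\nabla b\rangle .
\]
Now integrate by parts, using $\|\nabla b\|_2=O(v^{-2})$ at infinity.
\end{proof}

\subsection{Comparison of $\Delta+\lambda\rho$ with its symbol}

Let $\xi\in\Gamma$ and $s\ge0$, and put $v=|\xi|^2+s$. Right multiplication by $e_\xi$ is unitary, and it conjugates $\Delta+s+\lambda\rho$ to
\[
H=(\xi+\nabla)^2+s+\lambda\rho=b^{-1}+X+\Delta,\qquad X=2\xi\cdot\nabla .
\]
Define
\begin{equation}\label{B}
\Phi(\xi,v)=\varphi_0(b)-\langle H^{-1}1,1\rangle,\qquad
B(\lambda)=\int_0^\infty\sum_{|\xi|^2\le v}\Phi(\xi,v)\,dv .
\end{equation}

\begin{lemma}\label{var}
We have
\begin{align}
\Phi(\xi,v)&=\min_{u}\Big(\langle b^{-1}(u-b),u-b\rangle+\langle Xu,u\rangle+\|\nabla u\|_2^2\Big)\label{min}\\
&=\|\nabla b\|_2^2-\big\langle H^{-1}(X+\Delta)b,(X+\Delta)b\big\rangle ,\label{exact}
\end{align}
where $u$ runs over the form domain of $\Delta$. The expression for $B$ converges absolutely, and
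\begin{align}
B''(\lambda)&=-\Tr(\Delta_k+\lambda)^{-2}+\sum_{\xi\in\Gamma}\varphi_0\big(\rho^2(|\xi|^2+\lambda\rho)^{-2}\big),\label{B2}\\
\lim_{\lambda\to0}B(\lambda)&=\log\area-\varphi_0(\log\rho).\label{Bzero}
\end{align}
\end{lemma}

\begin{proof}
As $H$ is positive, $\langle H^{-1}1,1\rangle$ is the maximum of $2\re\varphi_0(u)-\langle Hu,u\rangle$. This gives \eqref{min}. For a selfadjoint $a\in\A$,
\begin{equation}\label{odd}
\langle Xa,a\rangle=\tfrac12\varphi_0(X(a^2))=0 .
\end{equation}
So for $u=b-w$ the expression in \eqref{min} equals
\[
\|\nabla b\|_2^2-2\re\langle(X+\Delta)b,w\rangle+\langle Hw,w\rangle,
\]
and minimizing over $w$ gives \eqref{exact}.

Each derivative of $b$ has norm at most $C\lambda(v+\lambda)^{-2}$, and $H\ge c(s+\lambda)$. Hence
\[
|\Phi(\xi,v)|\le\frac{C\lambda^2}{(v+\lambda)^4}\Big(1+\frac{1+|\xi|^2}{s+\lambda}\Big).
\]
This proves absolute convergence. It also shows that the total contribution of the $\xi\ne0$ to $B$ tends to zero with $\lambda$. Integrating over $s$ first, we get
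\begin{equation}\label{Blog}
B(\lambda)=\sum_{\xi\in\Gamma}\Big(\langle\log(\Delta+\lambda\rho)e_\xi,e_\xi\rangle-\varphi_0\big(\log(|\xi|^2+\lambda\rho)\big)\Big).
\end{equation}
As $\lambda\to0$, the operator $\Delta+\lambda\rho$ has one small eigenvalue $\lambda\area+O(\lambda^2)$, with eigenvector $1+O(\lambda)$. The rest of the spectral measure of the vector $1$ stays away from zero, and its first moment is $O(\lambda)$. Thus $\langle\log(\Delta+\lambda\rho)1,1\rangle=\log(\lambda\area)+o(1)$, and \eqref{Bzero} follows.

With $R_s=(\Delta+s+\lambda\rho)^{-1}$, the second $\lambda$-derivative of $\log(\Delta+\lambda\rho)$ is the negative operator $-2\int_0^\infty R_s\rho R_s\rho R_s\,ds$. Its trace is
\[
\int_0^\infty\partial_s\Tr(R_s\rho R_s\rho)\,ds=-\Tr(R_0\rho R_0\rho)=-\Tr(\Delta_k+\lambda)^{-2},
\]
because $(\Delta_k+\lambda)^{-1}=\rho^{1/2}R_0\rho^{1/2}$. By Dini's theorem, the two series obtained by differentiating the terms of \eqref{Blog} twice converge locally uniformly. This proves \eqref{B2}.
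\end{proof}

\subsection{The expansion for large $\lambda$}

\begin{proposition}\label{expansion}
As $\lambda\to\infty$ we have $B(\lambda)\sim E+\sum_{m\ge2}B_m\lambda^{1-m}$. If $K^{-1}\le\rho\le K$ and $m\ge2$, then
\begin{equation}\label{coercive}
(-1)^{m-1}B_m\ge c\|\nabla^m\rho\|_2^2-C\sum\prod_{i=1}^r\|\nabla^{\alpha_i}\rho\|_{2m/|\alpha_i|}.
\end{equation}
The sum is over $r\ge3$ and multi-indices with $1\le|\alpha_i|\le m$ and $\sum|\alpha_i|=2m$. The constants $c,C>0$ depend only on $K$ and $m$.
\end{proposition}

\begin{proof}
Put $\varepsilon=\lambda^{-1/2}$, and replace $(\xi,s)$ by $(\xi/\varepsilon,\lambda s)$ in \eqref{exact}. In this proof only, let $b=(|\xi|^2+s+\rho)^{-1}$, let $L$ and $R$ be left and right multiplication by $b$, and put $P=X+\varepsilon\Delta$. Then
\begin{equation}\label{scaled}
B(\lambda)=\varepsilon^2\sum_{\xi\in\varepsilon\Gamma}\int_0^\infty\Big(\|\nabla b\|_2^2-\big\langle(L^{-1}+\varepsilon P)^{-1}Pb,Pb\big\rangle\Big)ds .
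\end{equation}
We insert
\[
(L^{-1}+\varepsilon P)^{-1}=\sum_{j<n}(-\varepsilon LP)^jL+(-\varepsilon)^n(L^{-1}+\varepsilon P)^{-1}(PL)^n .
\]
The inverse has norm at most $\|\rho^{-1}\|_\infty$. The elements $Pb$ and $(PL)^nPb$ are $O((1+v)^{-3/2})$, uniformly for $\varepsilon\le1$. So the remainder contributes $O(\varepsilon^n)$ to \eqref{scaled}.

The other terms are polynomials in $\varepsilon$. Their coefficients are smooth in $\xi$, and are $O((1+v)^{-4})$ together with all their $\xi$-derivatives. By Poisson summation we may replace $\varepsilon^2\sum_{\xi\in\varepsilon\Gamma}$ by $\int_{\mathbb R^2}d\xi$, with an error $O(\varepsilon^\infty)$. Odd powers of $\varepsilon$ have coefficients that are odd in $\xi$, and they drop out. This proves that the expansion exists. Its constant term is
\[
\iint\big(\|\nabla b\|_2^2-\langle bXb,Xb\rangle\big)d\xi\,ds
=\pi\int_0^\infty\big(v\|\nabla b\|_2^2-v^2\langle\nabla b,b\nabla b\rangle\big)dv=E,
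\]
by Lemma \ref{parts}.

Now let $m\ge2$. The coefficient $B_m$ is the integral over $(\xi,s)$ of a finite sum of terms
\[
\pm\langle P_0LP_1L\cdots LP_{j+1}b,b\rangle ,
\]
in which each $P_i$ is $X$ or $\Delta$ and the orders add up to $2m$. Write $X$ and $\Delta$ in terms of the $\nabla_i$. Using symmetry, move the left part of the word to the other side of the inner product, so that each side carries exactly $m$ derivatives. Then expand by the Leibniz rule and $\nabla_ib=-b(\nabla_i\rho)b$.

Every resulting term is a monomial in $\xi$ times the trace of a product of factors $b$ and $r\ge2$ factors $\nabla^{\alpha_i}\rho$. Here $1\le|\alpha_i|\le m$ and $\sum|\alpha_i|=2m$. There are $j+3+r$ factors $b$, and the monomial has degree at most $j+2$. By H\"older's inequality the term is bounded by
\[
C(1+v)^{-4}\prod_i\|\nabla^{\alpha_i}\rho\|_{2m/|\alpha_i|},
\]
with $C$ depending only on $K$ and $m$. Call the term an \emph{error term} if $r\ge3$. The error terms are accounted for by the sum in \eqref{coercive}.

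The remaining terms are monomials in $\xi$ times $\langle Q\nabla^\alpha\rho,\nabla^{\alpha'}\rho\rangle$, where $|\alpha|=|\alpha'|=m$ and $Q$ is a power of $L$ times $R^2$. Up to error terms, such an expression depends only on $\alpha+\alpha'$. Indeed, if $f$ and $f'$ are derivatives of $\rho$ of order $m-1$, then
\[
\langle Q\nabla_if,\nabla_lf'\rangle-\langle Q\nabla_lf,\nabla_if'\rangle
=\big\langle[\nabla_l,Q]\nabla_if-[\nabla_i,Q]\nabla_lf,\,f'\big\rangle ,
\]
and the right side consists of error terms. We choose one splitting for each value of $\alpha+\alpha'$, taking $\alpha=\alpha'$ whenever possible.

The coefficients can now be read off from \eqref{scaled} by treating everything as commuting. Replace $\nabla$ by a vector $p$, and replace left and right multiplication by $\rho$ by numbers $x$ and $y$. Put $b_x(\xi)=(|\xi|^2+s+x)^{-1}$ and $z=2\varepsilon\xi\cdot p+\varepsilon^2|p|^2$. The coefficients of $B_m$ are those of $\varepsilon^{2m}$ in
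\[
\iint b_x^2b_y^2\Big(\varepsilon^2|p|^2-\frac{z^2}{b_x^{-1}+z}\Big)d\xi\,ds
=\iint b_y(\xi)^2\big(b_x(\xi)-b_x(\xi+\varepsilon p)\big)d\xi\,ds .
\]
For this equality we replaced $\varepsilon^2|p|^2$ by $z$, the difference being odd in $\xi$.

Use the identity $f^{-2}g^{-1}=2\int_0^1(1-u)\big((1-u)f+ug\big)^{-3}du$, and put $\omega=ux+(1-u)y$. The last integral becomes
\[
\pi\int_0^1(1-u)\Big(\frac1\omega-\frac1{\omega+u(1-u)\varepsilon^2|p|^2}\Big)du .
\]
The coefficient of $\varepsilon^{2m}$ is $(-1)^{m-1}F_m(x,y)|p|^{2m}$, where
\[
F_m(x,y)=\pi\int_0^1\frac{u^m(1-u)^{m+1}}{(ux+(1-u)y)^{m+1}}\,du .
\]
Since $|p|^{2m}=\sum_{|\alpha|=m}\frac{m!}{\alpha!}p^{2\alpha}$, we conclude that up to error terms
\[
(-1)^{m-1}B_m=\sum_{|\alpha|=m}\frac{m!}{\alpha!}\big\langle F_m(\rho_L,\rho_R)\nabla^\alpha\rho,\nabla^\alpha\rho\big\rangle .
\]
Here $\rho_L$ and $\rho_R$ are the commuting operators of left and right multiplication by $\rho$. Their spectra lie in $[K^{-1},K]$, where $F_m$ has a positive lower bound. This proves \eqref{coercive}.
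\end{proof}

\subsection{The determinant}

\begin{theorem}\label{formula}
For every metric and every $\lambda>0$,
\[
G(\lambda)=\varphi_0\big(G_0(\lambda\rho)\big)+E-B(\lambda).
\]
In particular $E-B(\lambda)\le G(\lambda)$, and $B_m=-(m-2)!\,a_{m-1}$ for $m\ge2$.
\end{theorem}

\begin{proof}
Formula \eqref{G2} for the flat metric gives
\[
\partial_\lambda^2\,\varphi_0\big(G_0(\lambda\rho)\big)=\sum_{\xi\in\Gamma}\varphi_0\big(\rho^2(|\xi|^2+\lambda\rho)^{-2}\big)-\frac{\pi\area}\lambda .
\]
By \eqref{B2} and \eqref{G2}, the two sides of the asserted identity have the same second derivative. Both tend to zero at infinity, by \eqref{Ginf} and Proposition \ref{expansion}, so they are equal. The last statements hold because $G_0$ is positive and rapidly decreasing.
\end{proof}

Letting $\lambda\to0$ and using \eqref{Gzero} and \eqref{Bzero}, we recover the Polyakov formula.

\begin{corollary}[cf.\ \cite{CM}]\label{polyakov}
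We have $\det'\Delta_k=4\pi^2\tau_2|\eta(\tau)|^4\,\area\,e^{-E}$.\qed
\end{corollary}

In the language of \cite{Q,FGK}, this says that the Weyl factor multiplies the squared Quillen norm on the determinant line of $\bar\partial$ by $e^{-E}$.

\begin{remark}\label{check}
The right side in Theorem \ref{formula} was shown to be bounded at infinity, with second derivative $\Tr(\Delta_k+\lambda)^{-2}-\pi\area/\lambda$, without using \eqref{heat}. This forces the coefficients of $t^{-1}$ and $t^0$ in \eqref{heat} to be $\pi\area$ and $0$, for every $\theta$. For $\theta=0$ our formulas give $E=\frac\pi{12}\|\nabla\log\rho\|_2^2$ and $F_2(x,x)=\frac{\pi}{60}x^{-3}$. These agree with the classical Polyakov action and with the heat coefficient $\frac1{60\pi}\int K^2$.
\end{remark}

\section{Metrics of bounded energy}

The energy controls all the $L^q$ norms of $\rho$ and $\rho^{-1}$, up to scale.

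\begin{proposition}\label{MT}
For each integer $q\ge1$ there is a constant $C$, depending only on $q$ and an upper bound for $\tau_2$, such that
\[
\|\rho\|_q\,\|\rho^{-1}\|_q\le Ce^{CE}.
\]
\end{proposition}

\begin{proof}
Let $n=q+1$, $x_t=1-\beta_t$ and $y(t)=\varphi_0(x_t^n)$. The function $y$ decreases from $1$ to $0$, and
\[
-\frac{ty'}y=n-n\,\frac{\varphi_0(x_t^{n+1})}{y}.
\]
By H\"older's inequality and Lemma \ref{ineq} v), applied to $x_t^n$,
\[
\frac{\varphi_0(x_t^{n+1})}{y}\le\Big(\frac{\varphi_0(x_t^{2n})}{y}\Big)^{1/n}\le\big(C(y+n\|\nabla\beta_t\|_2)\big)^{1/n}.
\]
Fix $\epsilon\in(0,1)$ so small that the right side is at most $\frac1{2n}$ when $y\le\epsilon$ and $\|\nabla\beta_t\|_2\le\epsilon$. The left side is always at most $1$. Define $t_+$ by $y(t_+)=\epsilon$. For $t\ge t_+$ we obtain
\[
-\frac{ty'}y\ge n-\frac12-\frac n{\epsilon^2}\|\nabla\beta_t\|_2^2,
\qquad\text{and hence}\qquad
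y(t)\le e^{CE}\Big(\frac{t_+}t\Big)^{q+1/2}.
\]
The spectral projection of $\rho$ for $[t,\infty)$ has trace at most $2^ny(t)$. Therefore $\|\rho\|_q\le Ce^{CE}t_+$.

Replacing $\rho$ by $\rho^{-1}$ turns $x_{1/t}$ into $\beta_t$ and leaves $E$ unchanged. So $\|\rho^{-1}\|_q\le Ce^{CE}/t_-$, where $t_-$ is defined by $\varphi_0(\beta_{t_-}^n)=\epsilon$.

It remains to bound $t_+/t_-$. Put $c=(\epsilon/2)^{1/n}$. By the definition of $t_\pm$, the spectral projections of $\rho$ for $[ct_+,\infty)$ and for $(0,t_-/c]$ both have trace at least $\epsilon/2$. If $3t_-/c\le t\le ct_+/3$, then $\beta_t\le\frac14$ on the first and $\beta_t\ge\frac34$ on the second. For such $t$,
\[
\tau_2\|\nabla\beta_t\|_2^2\ge\|\beta_t-\varphi_0(\beta_t)\|_2^2\ge\epsilon/32 .
\]
Integrating against $dt/t$ gives $\log(t_+/t_-)\le C(1+E)$.
\end{proof}

We now single out the spectral information that will be used.

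\begin{definition}\label{bounded}
Let $\Lambda\ge1$. A metric is $\Lambda$-bounded if
\[
\Lambda^{-1}\le\area\le\Lambda,\qquad {\det}'\Delta_k\ge\Lambda^{-1},\qquad
\Tr\,e^{-t\Delta_k}\le\frac{\pi\area}t+\Lambda t\quad(0<t\le1).
\]
\end{definition}

By \eqref{heat}, every metric is $\Lambda$-bounded for some $\Lambda$ which depends only on its spectrum.

\begin{corollary}\label{first}
For a $\Lambda$-bounded metric, $\tau_2$ and $E$ are bounded in terms of $\Lambda$, and $\|\rho^{\pm1}\|_q$ is bounded in terms of $\Lambda$ and $q<\infty$. Moreover $E-B(\lambda)\le5\Lambda/\lambda$ for all $\lambda>0$.
\end{corollary}

\begin{proof}
On $\mathcal F$ we have $|\eta(\tau)|^4\le Ce^{-\pi\tau_2/3}$. As $E\ge0$, Corollary \ref{polyakov} bounds $\tau_2$ and $E$. Since $\|\rho\|_q\ge\area$ and $\|\rho^{-1}\|_q\ge1/\area$, Proposition \ref{MT} bounds each of these two norms.

The heat trace decreases in $t$, so $\Tr\,e^{-t\Delta_k}-\pi\area/t\le5\Lambda t$ for all $t>0$. Hence $G(\lambda)\le5\Lambda/\lambda$, and Theorem \ref{formula} applies.
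\end{proof}

\section{Operator norm bounds for the Weyl factor}

From now on the metric is $\Lambda$-bounded. Constants depend only on $\Lambda$ and on the parameters indicated.

\subsection{Decay of the energy at high frequencies}

For $\mu>0$ let $\Pi^\mu_t$ be the projection onto the frequencies with $|p|^2>\mu(1+t)$, and put
\[
T(\mu)=\frac\pi2\int_0^\infty\|\Pi^\mu_t\nabla\beta_t\|_2^2\,\frac{dt}t .
\]
This function is nonincreasing and bounded by $E$. Fix $\kappa=10^{-4}$; any sufficiently small positive number would do. The following is the main estimate of the paper.

\begin{proposition}\label{hole}
There are $\lambda_0$ and $C$ such that for $\lambda\ge\lambda_0$,
\[
E-B(\lambda)\ge\frac12T(\lambda^{1+2\kappa})-144\big(T(\lambda^{1-3\kappa})-T(\lambda^{1+2\kappa})\big)-C\lambda^{-\kappa}.
\]
\end{proposition}

\begin{proof}
Put
\[
M=\lambda^\kappa,\quad q=2/\kappa,\quad v_0=\lambda^{1/4},\quad Z=T(\lambda^{1+2\kappa}),\quad Y=T(\lambda^{1-3\kappa})-Z .
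\]
Note that $\lambda^{1/q}=M^{1/2}$. We take $\lambda_0$ so large that $M\ge4$, and that for $v\ge v_0$ at most $2\pi v$ points of $\Gamma$ satisfy $|\xi|^2\le v$. We have to bound $B(\lambda)$ from above.

By \eqref{B} we have $\Phi\le\varphi_0(b)\le\|\rho^{-1}\|_1/\lambda$. So the range $v\le v_0$ contributes at most $Cv_0^2/\lambda=C\lambda^{-1/2}$ to $B(\lambda)$. In the rest of the proof $v\ge v_0$ and $|\xi|^2\le v$.

\smallskip
\emph{The test element.} Let $N_1=(v+\lambda)^{1/2}/M$ and $N_2=M(v+\lambda)^{1/2}$. Write $b=b_1+b_2+b_3$, where $b_1=\chi(\nabla/N_1)b$ and $b_3$ is the part of $b$ with frequencies $|p|>N_2$. Put $\bar b=b_1+b_2$. All these elements are selfadjoint, and the frequencies of $b_2$ satisfy $N_1/2<|p|\le N_2$. The substitution $v=\lambda t$ gives
\begin{equation}\label{three}
\begin{gathered}
\frac\pi2\int_{v_0}^\infty v\|\nabla\bar b\|_2^2\,dv\le E-Z,\\
\frac\pi2\int_{v_0}^\infty v\|\nabla b_2\|_2^2\,dv\le Y,\qquad
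\frac\pi2\int_{v_0}^\infty v\|\nabla b_3\|_2^2\,dv\le Z .
\end{gathered}
\end{equation}

Define the symmetric real bilinear form $A(f,g)=\re\langle bXf,Xg\rangle$. Since $\|b\|_\infty\le1/v$ and $|\xi|^2\le v$,
\begin{equation}\label{Abound}
|A(f,g)|\le4\|\nabla f\|_2\|\nabla g\|_2 .
\end{equation}
In \eqref{min} we take
\[
u=\bar b-w,\qquad w=b\,(Xb_1).
\]
Then $u-b=-(b_3+w)$, and $b^{-1}w=Xb_1$ is orthogonal to $b_3$. Using also \eqref{odd}, we find
\begin{align*}
\langle b^{-1}(u-b),u-b\rangle&=\langle b^{-1}b_3,b_3\rangle+A(b_1,b_1),\\
\langle Xu,u\rangle&=-2A(b_1,\bar b)+\langle Xw,w\rangle,\\
\|\nabla u\|_2^2&=\|\nabla\bar b\|_2^2-2\re\langle\nabla\bar b,\nabla w\rangle+\|\nabla w\|_2^2 .
\end{align*}
The terms $\langle Xw,w\rangle$ and $\re\langle\nabla\bar b,\nabla w\rangle$ are odd in $\xi$, so they cancel in the sum over $|\xi|^2\le v$. Furthermore,
\begin{align*}
A(b_1,b_1)-2A(b_1,\bar b)&=A(b_2,b_2)-A(\bar b,\bar b)\\
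&=A(b_2,b_2)-A(\bar b,b)+A(b_2,b_3)+A(b_1,b_3).
\end{align*}
Therefore $\sum_\xi\Phi\le\sum_\xi(I_1+I_2+I_3)$, where
\begin{align*}
I_1&=\|\nabla\bar b\|_2^2-A(\bar b,b),\\
I_2&=A(b_2,b_2)+A(b_2,b_3),\\
I_3&=\|\nabla w\|_2^2+A(b_1,b_3)+\langle b^{-1}b_3,b_3\rangle .
\end{align*}

\smallskip
\emph{The term $I_1$.} By Lemma \ref{ineq} i),
\[
\sum_{|\xi|^2\le v}I_1=\pi\big(v\|\nabla\bar b\|_2^2-v^2\re\langle\nabla\bar b,b\nabla b\rangle\big)+O\big(v^{1/2}\|\nabla b\|_2^2\big).
\]
The integral of the last term over $v\ge v_0$ is at most $Cv_0^{-1/2}E\le C\lambda^{-1/8}$.

Split the main term into the contributions of the pairs of frequencies $\{p,-p\}$. This is legitimate, since their absolute values add up to at most $2\pi v\|\nabla b\|_2^2$. As $N_2$ increases with $v$, each pair contributes exactly when $v$ lies in a half line $[v_p,\infty)$. Apply Lemma \ref{parts} on this half line and drop the boundary term, which is nonpositive. By \eqref{three},
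\[
\int_{v_0}^\infty\sum_\xi I_1\,dv\le E-Z+C\lambda^{-1/8}.
\]

\smallskip
\emph{The term $I_2$.} By \eqref{Abound}, \eqref{three} and Cauchy--Schwarz,
\[
\int_{v_0}^\infty\sum_\xi I_2\,dv\le16Y+16\sqrt{YZ}\le144Y+\frac Z2 .
\]

\smallskip
\emph{The term $I_3$.} We have $\nabla_jw=(\nabla_jb)(Xb_1)+b\,\nabla_jXb_1$. Let $2\le r\le\infty$. We estimate the first summand by Lemma \ref{ineq} iv), and the second by H\"older's inequality and Lemma \ref{ineq} ii). This gives
\[
\|\nabla w\|_2\le Cv^{1/2}N_1^{1+2/r}\|b\|_r\|\nabla b\|_2 .
\]
If $v\ge\lambda$, take $r=\infty$ and use $\|b\|_\infty\le1/v$. If $v<\lambda$, take $r=q$ and use $\|b\|_q\le\|\rho^{-1}\|_q/\lambda$ together with $N_1^{2/q}\le CM^{1/2}$. In both cases
\[
\|\nabla w\|_2\le CM^{-1/2}\|\nabla b\|_2 .
\]
Since $\|b_3\|_2\le\|\nabla b\|_2/N_2$, it follows that
\[
|A(b_1,b_3)|\le|\langle Xw,b_3\rangle|\le CM^{-3/2}\|\nabla b\|_2^2 .
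\]
Finally, H\"older's inequality and Lemma \ref{ineq} iii) give
\begin{align*}
\langle b^{-1}b_3,b_3\rangle&\le v\|b_3\|_2^2+\lambda\|\rho\|_q\|b_3\|_{2q/(q-1)}^2\\
&\le\big(M^{-2}+C\lambda(\lambda M^2)^{-1+1/q}\big)\|\nabla b\|_2^2\le CM^{-1}\|\nabla b\|_2^2 .
\end{align*}
Thus $I_3\le CM^{-1}\|\nabla b\|_2^2$, and the total contribution of $I_3$ is at most $CE/M$.

\smallskip
Adding up, we obtain $B(\lambda)\le E-\frac12Z+144Y+C\lambda^{-\kappa}$.
\end{proof}

\begin{corollary}\label{decay}
For $\mu\ge2$ we have $T(\mu)\le C(\log\mu)^{-4}$.
\end{corollary}

\begin{proof}
Put $\mu=\lambda^{1-3\kappa}$ and $\sigma=(1+2\kappa)/(1-3\kappa)$. Since $E-B(\lambda)\le5\Lambda/\lambda$, Proposition \ref{hole} gives
\[
T(\mu^\sigma)\le\frac{288}{289}\,T(\mu)+C\mu^{-\kappa}\qquad(\mu\ge\mu_0),
\]
where $\mu_0\ge2$ depends only on $\Lambda$. With our choice of $\kappa$, the number $\gamma=\frac{288}{289}\sigma^4$ is less than one. The function $f(\mu)=(\log\mu)^4T(\mu)$ satisfies $f(\mu^\sigma)\le\gamma f(\mu)+C$ for $\mu\ge\mu_0$. It is bounded on $[2,\mu_0^\sigma]$ because $T\le E$. By induction it is bounded on $[2,\infty)$.
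\end{proof}

\subsection{Bounds in operator norm}

\begin{proposition}\label{sup}
There is a constant $K$ with $K^{-1}\le\rho\le K$. Moreover, for every $\epsilon>0$ we can write $\rho=\rho'+\rho''$ in $\A$, where
\[
\|\nabla\rho''\|_2\le\epsilon,\qquad \|\nabla^\alpha\rho'\|_\infty\le C_{\epsilon,\alpha}\quad\text{for all }\alpha .
\]
\end{proposition}

\begin{proof}
Let $\beta_{t,j}$ be the part of $\beta_t$ with frequencies $4^j(1+t)<|p|^2\le4^{j+1}(1+t)$, and put
\[
\Theta(t)=\|\nabla\beta_t\|_2^2+\sum_{j\ge1}j^2\|\nabla\beta_{t,j}\|_2^2 .
\]
By Corollary \ref{decay},
\[
\int_0^\infty\Theta(t)\frac{dt}t\le\frac2\pi\Big(E+\sum_{j\ge1}j^2T(4^j)\Big)\le C_1 .
\]
Call $t$ \emph{good} if $\Theta(t)\le C_1$. Every interval $[t_0,et_0]$ contains a good point.

For an integer $J\ge1$ write $\beta_t=\beta'+\beta''$, with $\beta''=\sum_{j\ge J}\beta_{t,j}$. Lemma \ref{ineq} ii) gives $\|\beta_{t,j}\|_\infty\le C\|\nabla\beta_{t,j}\|_2$. So by Cauchy--Schwarz, for good $t$,
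\begin{equation}\label{tail}
\|\beta''\|_\infty+\|\nabla\beta''\|_2\le CJ^{-1/2}.
\end{equation}
Fix $J$ so that the right side is at most $\frac14$. The frequencies of $\beta'$ satisfy $|p|\le2^J(1+t)^{1/2}$. Also $\|1-\beta_t\|_2\le\|\rho\|_2/t$ and $\|\beta_t\|_2\le t\|\rho^{-1}\|_2$. By Lemma \ref{ineq} ii) and Corollary \ref{first},
\[
\|1-\beta'\|_\infty\le C2^J\frac{(1+t)^{1/2}}t,\qquad \|\beta'\|_\infty\le C2^J(1+t)^{1/2}\,t .
\]
Choose $t_0$ large, depending only on $\Lambda$, and a good $t\in[t_0,et_0]$. Then $\|1-\beta_t\|_\infty\le\frac12$, which means $\rho\le t\le et_0$. Choosing $t_0$ small instead, we get $\|\beta_t\|_\infty\le\frac12$, which means $\rho\ge t\ge t_0$. This proves the first statement.

For the second, take a good $t\in[1,e]$. Then $\beta_t\ge(1+K)^{-1}$. By \eqref{tail}, the selfadjoint element $\beta'$ satisfies $\beta'\ge\frac12(1+K)^{-1}$ once $J$ is large. We have $\rho=t(\beta_t^{-1}-1)$, and we put $\rho'=t(\beta'^{-1}-1)$. As the frequencies of $\beta'$ are bounded in terms of $J$, each derivative of $\rho'$ is bounded in terms of $J$ and its order. Moreover
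\[
\nabla_j(\rho-\rho')=-t\big(\beta_t^{-1}(\nabla_j\beta_t)\beta_t^{-1}-\beta'^{-1}(\nabla_j\beta')\beta'^{-1}\big).
\]
The $L^2$ norm of this element is at most
\[
C\big(\|\nabla\beta''\|_2+\|\beta''\|_\infty\|\nabla\beta_t\|_2\big)\le CJ^{-1/2}.
\]
It remains to take $J$ large in terms of $\epsilon$.
\end{proof}

\section{Compactness of isospectral sets}

The splitting in Proposition \ref{sup} lets us absorb the cubic and higher terms of the heat coefficients. Each coefficient then bounds one Sobolev norm.

\begin{theorem}\label{quant}
Let $\Lambda\ge1$ and $m\ge2$. There are constants $K=K(\Lambda)$ and $C=C(\Lambda,m)$ such that, for every $\theta\in\mathbb R$, every $\Lambda$-bounded metric on $\A$ satisfies
\[
\tau_2\le K,\qquad K^{-1}\le\rho\le K,\qquad \|\nabla^m\rho\|_2^2\le C\big(1+|a_{m-1}|\big).
\]
\end{theorem}

\begin{proof}
The first two bounds are contained in Corollary \ref{first} and Proposition \ref{sup}.

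Put $S=\|\nabla^m\rho\|_2$. For $0<\epsilon\le1$ write $\rho=\rho'+\rho''$ as in Proposition \ref{sup}. If $1\le|\alpha|=j<m$, then Lemma \ref{ineq} vi), applied to $\rho''$, gives
\[
\|\nabla^\alpha\rho\|_{2m/j}\le C_\epsilon+C\epsilon^{1-j/m}(S+C_\epsilon)^{j/m}\le C\epsilon^{1/m}S^{j/m}+C_\epsilon' .
\]
If $|\alpha|=m$, then $\|\nabla^\alpha\rho\|_2\le S$.

In each product in \eqref{coercive} the orders add up to $2m$, and at least one of them is less than $m$. So each product is at most $C\epsilon^{1/m}S^2+C_\epsilon(1+S)^{2-1/m}$. Since $B_m=-(m-2)!\,a_{m-1}$ by Theorem \ref{formula}, we get
\[
cS^2\le(m-2)!\,|a_{m-1}|+C\epsilon^{1/m}S^2+C_\epsilon(1+S)^{2-1/m},
\]
with $c$ and $C$ independent of $\epsilon$. Choose $\epsilon$ with $C\epsilon^{1/m}\le c/2$, and absorb the last term by Young's inequality.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\Sigma$ be a sequence of real numbers. There are constants $C$ and $C_{ij}$, depending only on $\Sigma$, with the following property. If $\theta\in\mathbb R$, and $(\tau,k)$ is a metric on $\A$ whose Laplacian has the eigenvalues $\Sigma$, counted with multiplicity, then
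\[
{\rm Im}\,\tau\le C,\qquad \|k^{-1}\|_\infty\le C,\qquad \|\delta_1^i\delta_2^jk\|_\infty\le C_{ij}\quad(i,j\ge0).
\]
For each $\theta$, the set of all such metrics is a compact subset of $\mathcal F\times\A$.
\end{theorem}

\begin{proof}
All these metrics are $\Lambda$-bounded for one and the same $\Lambda$, and they have the same coefficients $a_j$. Theorem \ref{quant} bounds $\tau_2$, $\|\rho^{\pm1}\|_\infty$ and all the norms $\|\nabla^m\rho\|_2$, in terms of $\Sigma$ alone. For $\alpha\neq0$ we have
\[
\|\nabla^\alpha\rho\|_\infty\le\sum_p|p|^{|\alpha|}|\rho_p|\le C\|\nabla^{|\alpha|+2}\rho\|_2 ,
\]
so all derivatives of $\rho$ are bounded in operator norm. The same then holds for $k=\rho^{-1/2}$, by the Cauchy integral formula on a fixed contour around $[K^{-1},K]$. As $\tau$ stays in a compact set, the $\delta_j$ are bounded linear combinations of the $\nabla_j$. This proves the bounds.

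Now fix $\theta$. The Fr\'echet space $\A$ is isomorphic to the space of rapidly decreasing sequences, so its bounded subsets are relatively compact. Hence any sequence of metrics with spectrum $\Sigma$ has a subsequence that converges in $\mathcal F\times\A$. The limit Weyl factor is positive and invertible, because of the uniform bound on $k^{-1}$.

The eigenvalues of $\Delta_k$ are the minimax values of the quotient $\|\nabla u\|_2^2/\langle\rho u,u\rangle$. They are therefore continuous in $\tau$ and, for the operator norm, in $\rho$. So the limit metric has spectrum $\Sigma$ as well.
\end{proof}

\begin{remark}
The Laplacian $\tau_2^{-1}\bar\partial k^2\bar\partial^*$ on one-forms has the same spectrum as $\Delta_k$. Theorem \ref{main} therefore applies to it too, and to the Dirac operator formed from $\tau_2^{-1/2}\bar\partial k$ and its adjoint. The theorem concerns conformally flat metrics only. On the ordinary torus every metric is of this kind, by uniformization. We make no claim about more general metrics on $\A$.
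\end{remark}

\end{document}
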